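\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}[1]{\underline{#1}}
\newcommand{\uu}{\underline{u}}
\newcommand{\vv}{\underline{v}}
\newcommand{\xx}{\underline{x}}
\newcommand{\yy}{\underline{y}}
\newcommand{\hu}{\widehat{\underline{u}}}
\newcommand{\tA}{\mathtt{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BSigma}{\mathbf{\Sigma}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ab}{{\alpha,\beta}}
\newcommand{\abb}{{\bar\alpha,\bar\beta}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{Topological Entropy via $\varphi$-expansion,\\
a Short Proof of the Theorem of Faller and Pfister}
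\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faller and Pfister gave an algorithm which computes the topological
entropy of the shift space lying lexicographically between two
strings. We prove their theorem by two elementary counts of words.
The idea is to take the upper bound while the algorithm is running,
where the $\varphi$-expansion separates words, and only the lower
bound at its limit. Periodic strings need no special treatment, and
the shift inequalities imposed on the two strings can be dropped.
The same counts solve the inverse problem for
$\beta x+\alpha\bmod 1$.
\end{abstract}

\section{Introduction}\label{section1}

The $\varphi$-expansions of R\'enyi \cite{R} and Parry \cite{P1},
\cite{P2} recover a real number from its itinerary under a piecewise
monotone map. In 2008 Faller and Pfister \cite{FP} used them to study
the shift spaces
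\begin{equation}\label{1.1}
\BSigma(\uu,\vv):=\big\{\xx\in\tA^{\Z_+}\colon
\uu\preceq\sigma^n\xx\preceq\vv\quad\forall n\geq0\big\}\,.
\end{equation}
Here $\tA=\{0,\ldots,k-1\}$ with $k\geq2$, $\sigma$ is the shift and
$\preceq$ the lexicographic order. Their algorithm adjusts in turn
the two ends of the graph of $\beta x+\alpha\bmod1$ and converges to
a pair $(\bar\alpha,\bar\beta)$. Their main result, Theorem 3.1 of
\cite{FP}, is that $\BSigma(\uu,\vv)$ has entropy $\log_2\bar\beta$.
The proof compares $\BSigma(\uu,\vv)$ with the shift space of the
limit map. This requires a description of the different expansions
of $0$ and $1$ and, when these two points are periodic, a detailed
study of the cycles of a follower-set graph.

For two letters the entropy is also known to be given by the largest
root of a kneading equation; see Glendinning and Hall \cite{GH},
\cite{BHV} and \cite{BSV}. The shortest proof of this that we know
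uses a decomposition of words and an identity between generating
series (\cite{BSV}, and section 2 of \cite{LSZ}). To deduce the
theorem of \cite{FP} from it one would still have to treat larger
alphabets and to show that the algorithm selects the largest root.
Another possible route is through a semiconjugacy to a map of
constant slope \cite{P3}, \cite{MT}, \cite{AM}.

The proof given here is self-contained, and uses no graph, no
generating series and no semiconjugacy theorem. It rests on the
observation that the algorithm preserves two inequalities, one of
which is strict until the limit is reached. One strict inequality is
enough for distinct $n$-words to be expanded into points at distance
at least a constant times $\beta^{-n}$, so that the entropy is at
most $\log_2\beta$. At the limit the $n$-words give intervals of
length at most $\bar\beta^{-n}$ which cover $[0,1]$, so that the
entropy is at least $\log_2\bar\beta$.

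The algorithm and the map $\Phi$ below are those of \cite{FP}. The
two ways of counting are classical. The covering argument goes back
to \cite{R}, and an alternative between separation and covering is
used by Lu, Steiner and Zou \cite{LSZ} to compute Hausdorff
dimensions. Comparison with maps of slightly larger slope appears in
\cite{FP} for the case $\bar\beta=1$, where it relies on the graph
analysis, and in the work of Samuel, Snigireva and Vince \cite{SSV}
on Lorenz maps. Our contribution is to apply the separation bound
along the path of the algorithm, which makes the study of the
periodic case unnecessary.

Section \ref{section2} contains what we need about the
$\varphi$-expansion. The two counts are made in subsection
\ref{subcount}, the algorithm is described in subsection
\ref{subalgo}, and the main result, Theorem \ref{thm3.1}, is proved
in subsection \ref{subentropy}. Section \ref{section4} is an
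application, in which we recover the two theorems of \cite{FP} on the
inverse problem.

\section{$\varphi$-expansion for $\beta x+\alpha\bmod1$}\label{section2}

A {\sf parameter} is a pair $(\alpha,\gamma)\in[0,1]^2$ whose
{\sf slope}
$$
\beta:=k-1+\gamma-\alpha
$$
is larger than $1$. To a parameter we attach the map
$\varphi\colon[0,k]\to[0,1]$,
$$
\varphi(t):=\begin{cases}
0&\text{if $t\leq\alpha$}\\
(t-\alpha)/\beta&\text{if $\alpha\leq t\leq\alpha+\beta=k-1+\gamma$}\\
1&\text{if $t\geq k-1+\gamma$.}
\end{cases}
$$
This map is non-decreasing and $\beta^{-1}$-Lipschitz. Its graph
rises linearly from $(\alpha,0)$ to $(k-1+\gamma,1)$, so that
increasing either $\alpha$ or $\gamma$ lowers it.

For a word $\ud{w}=w_0\cdots w_{n-1}$ let $J(\ud{w})$ be the image of
$[0,1]$ under
$$
t\mapsto\varphi\big(w_0+\varphi(w_1+\cdots+\varphi(w_{n-1}+t))\big)\,.
$$
It is a compact interval of length at most $\beta^{-n}$. For a string
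$\xx\in\tA^{\Z_+}$ the intervals $J(x_0\cdots x_{n-1})$ are nested.
We denote their common point by $\Phi(\xx)$; in \cite{FP} it is
written $\overline{\varphi}^{\ab}_\infty(\xx)$.

\begin{lem}\label{lem2.1}
1)\, $\Phi(\xx)=\varphi\big(x_0+\Phi(\sigma\xx)\big)$.\\
2)\, If $\xx\preceq\yy$, then
$x_0+\Phi(\sigma\xx)\leq y_0+\Phi(\sigma\yy)$ and
$\Phi(\xx)\leq\Phi(\yy)$.\\
3)\, For fixed $\xx$, $\Phi(\xx)$ is a continuous function of
$(\alpha,\gamma)$, non-increasing in each of the two variables.
\end{lem}

\begin{proof}
The number $\varphi(x_0+\cdots+\varphi(x_{n-1}))$ is within
$\beta^{-n}$ of $\Phi(\xx)$, and it is continuous and non-increasing
in $\alpha$ and in $\gamma$. Letting $n\to\infty$ gives 1 and 3.
If $\xx\prec\yy$ first differ at the index $j$, then
$$
x_j+\Phi(\sigma^{j+1}\xx)\leq x_j+1\leq y_j+\Phi(\sigma^{j+1}\yy)\,.
$$
Applying $\varphi$ and adding the common letters
$x_{j-1},\ldots,x_0$ one after the other, we get 2.
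\end{proof}

\section{Shift space $\BSigma(\uu,\vv)$}\label{section3}

In this section $\uu$ and $\vv$ are any two strings with $u_0=0$ and
$v_0=k-1$. We write $\BSigma$ for $\BSigma(\uu,\vv)$ and $\cL_n$ for
the set of prefixes of length $n$ of its elements. The {\sf entropy}
is
$$
h(\BSigma):=\lim_{n\to\infty}\frac1n\log_2\card\cL_n\,,
$$
with $h(\emptyset):=0$. Thus $0\leq h(\BSigma)\leq\log_2k$.

\subsection{Two counts of words}\label{subcount}

\begin{defn}
A parameter is {\sf feasible} if
\begin{equation}\label{feasible}
\Phi(\sigma\uu)\geq\alpha\quad\text{and}\quad
\Phi(\sigma\vv)\leq\gamma\,.
\end{equation}
It is a {\sf solution} if both inequalities are equalities.
\end{defn}

\begin{lem}\label{lemupper}
For a feasible parameter,
\begin{equation}\label{affine}
\beta\,\Phi(\xx)+\alpha=x_0+\Phi(\sigma\xx)\quad
\text{whenever $\uu\preceq\xx\preceq\vv$.}
\end{equation}
If this parameter is not a solution, then
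$h(\BSigma)\leq\log_2\beta$.
\end{lem}

\begin{proof}
For $\uu\preceq\xx\preceq\vv$, Lemma \ref{lem2.1} and
\eqref{feasible} give
$$
\alpha\leq\Phi(\sigma\uu)\leq x_0+\Phi(\sigma\xx)\leq
k-1+\Phi(\sigma\vv)\leq\alpha+\beta\,.
$$
On $[\alpha,\alpha+\beta]$ we have $\varphi(t)=(t-\alpha)/\beta$,
whence \eqref{affine}. Taking $\xx=\uu$ and $\xx=\vv$ we get
\begin{equation}\label{delta}
\delta:=1+\Phi(\uu)-\Phi(\vv)=
\frac{\Phi(\sigma\uu)-\alpha}{\beta}+
\frac{\gamma-\Phi(\sigma\vv)}{\beta}\,.
\end{equation}
Let $\xx\prec\yy$ in $\BSigma$ first differ at the index $j$. All
their shifts lie between $\uu$ and $\vv$, so that by \eqref{affine}
and monotonicity of $\Phi$
\begin{equation}\label{gap}
\beta^{j+1}\big(\Phi(\yy)-\Phi(\xx)\big)=
y_j-x_j+\Phi(\sigma^{j+1}\yy)-\Phi(\sigma^{j+1}\xx)\geq\delta\,.
\end{equation}
If the parameter is not a solution, then $\delta>0$. Extend each word
of $\cL_n$ to a string of $\BSigma$. By \eqref{gap} the images of
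these strings under $\Phi$ are points of $[0,1]$ at mutual distances
at least $\delta\beta^{-n}$. Hence
$\card\cL_n\leq1+\beta^n/\delta$.
\end{proof}

\begin{lem}\label{lemlower}
Fix a parameter, and let $\ud{a}$, $\ud{b}$ be strings with
$\Phi(\ud{a})=0$ and $\Phi(\ud{b})=1$. Then
$h(\BSigma(\ud{a},\ud{b}))\geq\log_2\beta$.
\end{lem}

\begin{proof}
Let $T(t):=\beta t+\alpha-\lfloor\beta t+\alpha\rfloor$ on $[0,1)$.
This map is finite-to-one, so for all but countably many $t$ the
orbit $t_n:=T^n(t)$ stays in $(0,1)$. For such a $t$ put
$x_n:=\lfloor\beta t_n+\alpha\rfloor$, which belongs to $\tA$ since
$\alpha+\beta\leq k$. Then $t_n=\varphi(x_n+t_{n+1})$ for all $n$,
and therefore $\Phi(\sigma^n\xx)=t_n\in(0,1)$. As $\Phi$ is
non-decreasing, $\ud{a}\prec\sigma^n\xx\prec\ud{b}$. So
$t=\Phi(\xx)$ with $\xx\in\BSigma(\ud{a},\ud{b})$. Consequently the
intervals $J(\ud{w})$, where $\ud{w}$ runs over the $n$-words of
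$\BSigma(\ud{a},\ud{b})$, cover $[0,1]$ up to a countable set. There
must be at least $\beta^n$ of them.
\end{proof}

\subsection{The algorithm}\label{subalgo}

Start from $(\alpha_0,\gamma_0):=(0,1)$, of slope $\beta_0=k$. Step
$n\geq1$ moves the parameter continuously from
$(\alpha_{n-1},\gamma_{n-1})$ to $(\alpha_n,\gamma_n)$ as follows.

\medskip\noindent
{\sf Odd step.\,} Keep $\alpha$ fixed and decrease $\gamma$ until
$\Phi(\sigma\vv)=\gamma$.

\noindent
{\sf Even step.\,} Keep $\gamma$ fixed and increase $\alpha$ until
$\Phi(\sigma\uu)=\alpha$.

\medskip\noindent
Both motions decrease the slope. If the slope reaches $1$ during a
step, the algorithm halts there. We denote by $\bar\alpha$,
$\bar\gamma$, $\bar\beta$ the final values if it halts, and otherwise
the limits of the monotone sequences $\alpha_n$, $\gamma_n$,
$\beta_n$. Remark \ref{remFP} below checks that this is the output
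defined in \cite{FP}.

\begin{pro}\label{proalgo}
The algorithm is well defined, and\\
1)\, every $\beta\in(\bar\beta,k]$ is the slope of a feasible
parameter which is not a solution;\\
2)\, if $\bar\beta>1$, then $(\bar\alpha,\bar\gamma)$ is a solution.
\end{pro}

\begin{proof}
The parameter $(0,1)$ is feasible. Consider an odd step which starts
from a feasible parameter. By Lemma \ref{lem2.1},
$\gamma-\Phi(\sigma\vv)$ is continuous and strictly increasing in
$\gamma$. It is non-negative at the start and cannot be positive at
$\gamma=0$. So, unless the slope reaches $1$ first, the step ends at
its unique zero, with $\gamma\geq0$, and it is positive before the
end of the step. Meanwhile $\Phi(\sigma\uu)$ does not decrease, and
hence remains at least $\alpha$. Thus all parameters visited are
feasible, and only the last one can be a solution. The same holds for
an even step: $\Phi(\sigma\uu)-\alpha$ is strictly decreasing in
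$\alpha$ and cannot be positive at $\alpha=1$, while
$\Phi(\sigma\vv)$ does not increase.

Before the end of step $n$ the slope takes every value in
$(\beta_n,\beta_{n-1}]$, which proves 1. Statement 2 follows by
continuity, letting $n\to\infty$ along odd and along even integers.
\end{proof}

\subsection{The entropy of $\BSigma(\uu,\vv)$}\label{subentropy}

The following is Theorem 3.1 of \cite{FP}, where it is assumed in
addition that $\uu$ and $\vv$ belong to $\BSigma(\uu,\vv)$.

\begin{thm}\label{thm3.1}
Let $k\geq2$ and $\uu,\vv\in\tA^{\Z_+}$ with $u_0=0$ and $v_0=k-1$.
Then
$$
h(\BSigma(\uu,\vv))=\log_2\bar\beta\,.
$$
If $k=2$ and $\sigma\vv\preceq\sigma\uu$, then
$h(\BSigma(\uu,\vv))=0$.
\end{thm}

\begin{proof}
By Proposition \ref{proalgo} and Lemma \ref{lemupper},
$h(\BSigma)\leq\log_2\beta$ for all $\beta\in(\bar\beta,k]$. Hence
$h(\BSigma)\leq\log_2\bar\beta$, the case $\bar\beta=k$ being
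trivial. If $\bar\beta=1$ we are done. If $\bar\beta>1$, then
$(\bar\alpha,\bar\gamma)$ is a solution, so that for this parameter
$\Phi(\uu)=\varphi(\bar\alpha)=0$ and
$\Phi(\vv)=\varphi(k-1+\bar\gamma)=1$. Lemma \ref{lemlower} gives
$h(\BSigma)\geq\log_2\bar\beta$.

Finally, if $k=2$ and $\bar\beta>1$, then
$\Phi(\sigma\vv)-\Phi(\sigma\uu)=\bar\gamma-\bar\alpha=\bar\beta-1>0$,
which forces $\sigma\uu\prec\sigma\vv$.
\end{proof}

\begin{rem}\label{remFP}
Our steps solve the same equations, in the same order, as those of
Proposition 3.2 of \cite{FP}, and each of these equations has at most
one root. There is no halting rule in \cite{FP}. Instead it is
assumed that $\sigma\uu\preceq\vv$, $\uu\preceq\sigma\vv$ and, if
$k=2$, that $\sigma\uu\preceq\sigma\vv$. The cases
$\sigma\vv=0^\infty$ and $\sigma\uu=(k-1)^\infty$ are set apart. In
these cases $\uu=0^\infty$, respectively $\vv=(k-1)^\infty$, and
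since $\Phi(0^\infty)=0$ and $\Phi((k-1)^\infty)=1$ we obtain the
values $(\bar\alpha,\bar\beta)=(0,k-1)$, respectively $(1,k-1)$,
assigned there.\footnote{In the second case \cite{FP} prints
$\bar\beta=k$. This is a misprint, as it would give
$\bar\gamma=2$.}

In the remaining cases the halting rule is never used. Indeed,
consider an odd step which moves the parameter. At its start
$\Phi(\sigma\vv)<\gamma$, so that
$\alpha\leq\Phi(\sigma\uu)\leq\Phi(\vv)<1$. If $k\geq3$, then
$\beta\geq2-\alpha>1$ throughout the step. If $k=2$, then
$\beta-1=\gamma-\alpha\geq\Phi(\sigma\vv)-\alpha$, and the right-hand
side does not decrease during the step; so it suffices that it be
positive at some moment. At the start
$\alpha\leq\Phi(\sigma\uu)\leq\Phi(\sigma\vv)<1$. If $\alpha=0$, then
$\Phi(\sigma\vv)>0$ because $\sigma\vv\neq0^\infty$. If $\alpha>0$,
then $\Phi(\sigma\vv)\in(0,1)$ is a value taken on the rising part of
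$\varphi$, and it increases strictly as soon as $\gamma$ decreases.
Even steps reduce to odd ones by the symmetry $j\mapsto k-1-j$ of
$\tA$, which exchanges the roles of $\uu$ and $\vv$ and replaces
$(\alpha,\gamma,\Phi)$ by $(1-\gamma,1-\alpha,1-\Phi)$.
\end{rem}

The kneading equation mentioned in the introduction follows at once.
Let $\pi_\beta(\xx):=\sum_{n\geq0}x_n\beta^{-n-1}$.

\begin{cor}\label{corkneading}
Suppose that $\uu,\vv\in\BSigma(\uu,\vv)$ and $\bar\beta>1$. Then
$\bar\beta$ is the largest root of
$\pi_\beta(\vv)-\pi_\beta(\uu)=1$, and
$\bar\alpha=(\bar\beta-1)\pi_{\bar\beta}(\uu)$.
\end{cor}

\begin{proof}
For a feasible parameter, iteration of \eqref{affine} gives
\begin{equation}\label{linear}
\Phi(\xx)=\pi_\beta(\xx)-\frac{\alpha}{\beta-1}\quad
\forall\,\xx\in\BSigma\,.
\end{equation}
So $\pi_\beta(\vv)-\pi_\beta(\uu)=1-\delta$. By \eqref{delta} and
Proposition \ref{proalgo} this equals $1$ at $\bar\beta$ and is less
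than $1$ on $(\bar\beta,k]$. For $\beta>k$ the difference is at most
$(k-1)/(\beta-1)<1$. The formula for $\bar\alpha$ is \eqref{linear}
with $\Phi(\uu)=0$.
\end{proof}

\section{Application to the inverse problem}\label{section4}

Let $T$ be as in the proof of Lemma \ref{lemlower}, and let
$T_-(t):=\beta t+\alpha+1-\lceil\beta t+\alpha\rceil$ be its
left-continuous version on $(0,1]$. The itineraries of $0$ and $1$
are the strings $\uu^\ab$ and $\vv^\ab$ given by
$$
u^\ab_n:=\lfloor\beta T^n(0)+\alpha\rfloor\quad\text{and}\quad
v^\ab_n:=\lceil\beta T_-^n(1)+\alpha\rceil-1\,.
$$
In this section $u_0=0$, $v_0=k-1$ and
\begin{equation}\label{strict}
\uu\preceq\sigma^n\uu\prec\vv\quad\text{and}\quad
\uu\prec\sigma^n\vv\preceq\vv\quad\forall n\geq0\,.
\end{equation}
We call the pair $(\uu,\vv)$ {\sf realized} if $\bar\beta>1$,
$\uu=\uu^\abb$ and $\vv=\vv^\abb$. Following \cite{FP} we set
$\hu:=\sup_n\sigma^n\uu$ and
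$\log_2\widehat\beta:=h(\BSigma(\uu,\hu))$. Since $\hu\preceq\vv$,
Theorem \ref{thm3.1} gives $\widehat\beta\leq\bar\beta$. When
$\bar\beta>1$, the maps $\Phi$, $T$ and $T_-$ are those of the
parameter $(\bar\alpha,\bar\gamma)$. The next lemma is a variant of
Proposition 4.1 of \cite{FP}.

\begin{lem}\label{lem4.1}
Let $\bar\beta>1$. One of the following holds.\\
a)\, The pair is realized, and $\Phi(\sigma^n\uu)<1$ for all $n$.\\
b)\, $\uu\neq\uu^\abb$ and $\vv\neq\vv^\abb$, both $\uu^\abb$ and
$\vv^\abb$ are periodic, and $\widehat\beta=\bar\beta$.
\end{lem}

\begin{proof}
The numbers $s_n:=\Phi(\sigma^n\uu)$ satisfy $s_0=0$ and, by
\eqref{affine}, $\bar\beta s_n+\bar\alpha=u_n+s_{n+1}$. If all
$s_n<1$, then $s_n=T^n(0)$ and $\uu=\uu^\abb$. If $m$ is the first
index with $s_m=1$, then $u^\abb_{m-1}=u_{m-1}+1$ and $T^m(0)=0$, so
that $\uu^\abb$ is periodic and differs from $\uu$. In the same way
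$\vv=\vv^\abb$ if all $\Phi(\sigma^n\vv)>0$, and otherwise
$\vv^\abb$ is periodic and differs from $\vv$.

The two exceptional cases occur together. Indeed, if $\xx\prec\yy$ in
$\BSigma$ have the same image under $\Phi$, the identity in
\eqref{gap} forces $\Phi(\sigma^{j+1}\xx)=1$ and
$\Phi(\sigma^{j+1}\yy)=0$. This applies to $\sigma^m\uu\prec\vv$ when
$\Phi(\sigma^m\uu)=1$, and to $\uu\prec\sigma^m\vv$ when
$\Phi(\sigma^m\vv)=0$. In these cases $\Phi(\hu)=1$, and Lemma
\ref{lemlower} gives $\widehat\beta\geq\bar\beta$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.1]{FP}}]\label{thm4.1}
Assume \eqref{strict}.\\
1)\, The pair is realized if $\widehat\beta<\bar\beta$.\\
2)\, It is realized if $\widehat\beta=\bar\beta>1$ and one of
$\uu^\abb$, $\vv^\abb$ is not periodic.\\
3)\, If $\widehat\beta=\bar\beta>1$ and both strings are periodic,
then $\uu\neq\uu^\abb$ and $\vv\neq\vv^\abb$.
\end{thm}

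\begin{proof}
The hypotheses of 1 and 2 exclude case b of Lemma \ref{lem4.1}. For 3
we must exclude case a. In that case $\uu$ would be periodic and
$\hu$ would be one of its shifts, so that by \eqref{linear}
$$
\pi_{\bar\beta}(\hu)-\pi_{\bar\beta}(\uu)=\Phi(\hu)<1\,.
$$
But $\uu,\hu\in\BSigma(\uu,\hu)$, and $\widehat u_0\geq1$ because
$\widehat\beta>1$. By Theorem \ref{thm3.1} and Corollary
\ref{corkneading}, applied to $(\uu,\hu)$ over the alphabet
$\{0,\ldots,\widehat u_0\}$, the left-hand side equals $1$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.2]{FP}}]\label{thm4.2}
Fix $k$ and $\uu$ with $\widehat\beta>1$. There is a string
$\uu_*\succeq\hu$ with the following property, for all $\vv$ with
$v_0=k-1$ satisfying \eqref{strict}. If $\vv\succ\uu_*$, then
$(\uu,\vv)$ is realized; if $\vv\prec\uu_*$, then $\uu\neq\uu^\abb$
and $\vv\neq\vv^\abb$.
\end{thm}

\begin{proof}
Let $(\uu,\vv)$ be realized, let $\vv'\succ\vv$ satisfy
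\eqref{strict}, and let $(\bar\alpha',\bar\beta')$ be the output for
$(\uu,\vv')$. By Theorem \ref{thm3.1},
$\bar\beta'\geq\bar\beta\geq\widehat\beta$. If
$\bar\beta'>\bar\beta$, then $(\uu,\vv')$ is realized by Theorem
\ref{thm4.1}. Otherwise $\bar\alpha'=\bar\alpha$ by Corollary
\ref{corkneading}, so that $\uu=\uu^{\bar\alpha',\bar\beta'}$, and
$(\uu,\vv')$ is realized by Lemma \ref{lem4.1}. It now suffices, in
view of that lemma, to take for $\uu_*$ the infimum of the strings
$\vv$ for which $(\uu,\vv)$ is realized, or $(k-1)^\infty$ if there
is none.
\end{proof}

\end{document}
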